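\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The electrostatic matching]{Random charges of both signs\\
and the electrostatic matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\footnotesize{\sc Abstract.}
{\sf
We place $n$ positive and $n$ negative unit charges independently and
uniformly on the sphere of area~$n$, and we let them move according to
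$$ \dot x_i=-\sum_{j\ne i}\zeta_i\zeta_j\nabla G(x_i,x_j).$$
Here~$\zeta_i=\pm1$ is the sign of the $i$th charge and~$G$ is the Green
function, so that like charges repel and opposite charges attract. There is no
noise. Two opposite charges that collide are matched to each other and removed.

We prove that this rule almost surely matches all the charges, and that
typical partners start at polylogarithmic distance from each other. More
precisely, for every~$\ep>0$ there is~$p$ such that, with probability tending
to one, all but~$\ep n$ of the pairs have lifetime and initial distance at
most~$(\log n)^p$. The diameter of the sphere, for comparison, has
order~$\sqrt n$.

The matching is in fact almost surely defined on every closed manifold of
dimension at least two and volume~$n$, and it is completed in
time~$O(n^2\log n)$ with overwhelming probability. On the sphere, the
distance~$X$ and the lifetime~$\tau$ of a pair also satisfy
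$$ \E\,\frac{X^2}{1+\tau}\le C\log n .$$
The order of the mean of~$X$ is not determined here.
}}
\bigskip

\tableofcontents

\section{Introduction}

This paper deals with the overdamped motion of many point charges of both
signs, which start from random positions and annihilate in pairs. In two
dimensions this is the motion law of Ginzburg--Landau vortices, see~\cite{BOS}.
It is also a standard model of recombination, for which the density of
charges is predicted to decay like~$1/t$, see~\cite{IK, GRC}.\medskip

By recording which charges annihilate together, one obtains a matching of two
random sets of points, called the \emph{electrostatic matching}. Two questions
arise at once: does the procedure match all the points almost surely, and how
far apart are the partners? As far as we know, the scheme was proposed by
F.~den Hollander, and these questions were raised by Holden, Peres and Zhai in
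connection with their work on gravitational allocation~\cite{HPZ}.

For two samples of~$n$ points in a square of area~$n$, the best matching has
average distance of order~$\sqrt{\log n}$, by a theorem of Ajtai, Koml\'os and
Tusn\'ady~\cite{AKT}. In~\cite{HPZ} this order is attained on the sphere by
letting one point at a time move in the field of fixed attracting points. In
the electrostatic matching all the points move together, and each of them is
also repelled by the points of its own sign.\medskip

The resulting system has equilibria and multiple collisions, and the charges
that survive a collision are no longer independent. On the line, the order of
the particles provides a comparison principle, see~\cite{MPP}. In the plane,
global solutions have been constructed when each charge is also driven by a
Brownian motion, see~\cite{MPS, MT}. For the deterministic system in two
dimensions, we know of no earlier bound on the matching distance, nor of a
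proof that a given fraction of the charges disappears in a time smaller than
any power of~$n$. We obtain both here.\medskip

The precise setting is as follows. Let~$M$ be a closed, connected, smooth
Riemannian manifold of dimension~$d\ge2$, whose volume is a positive
integer~$n$. Let~$G$ be a symmetric Green function of~$M$, so that
\begin{equation}\label{green}
-\Delta_x G(x,y)=\delta_y-\frac1n .
\end{equation}
The main example is the round sphere~$\Sn\subset\R^3$ of area~$n$, centered at
the origin. Its radius is~$R:=\sqrt{n/(4\pi)}$, and we take
$G(x,y)=-\frac1{2\pi}\log|x-y|$.

We set $\zeta_i:=1$ for $1\le i\le n$ and $\zeta_i:=-1$ for $n<i\le 2n$, and we
consider
\begin{equation}\label{system}
\begin{cases}
\dot x_i=-\displaystyle\sum_{j\ne i}\zeta_i\zeta_j\nabla G(x_i,x_j),\\
x_1(0),\dots,x_{2n}(0)\ \text{ independent and uniform on } M,
\end{cases}
\end{equation}
where the gradient acts on the first variable.

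We say that a maximal solution ends in a \emph{simple collision} if its time
of existence is finite, all the positions converge at that time, exactly one
pair of limits coincides, and the two charges of this pair have opposite signs.
In this case the two charges are declared partners and removed, and the others
restart from their limit positions. We say that \emph{the electrostatic
matching is defined} if this happens~$n$ times in a row.

We denote by~$N(t)$ the number of positive charges left at time~$t$, taken to
be right continuous. The \emph{lifetime} of a pair is the time at which it is
removed. On~$\Sn$, its \emph{matching distance} is the Euclidean distance
between the two initial positions. We write~$\tau$ and~$X$ for the lifetime and
the matching distance of the pair containing the first charge. Since the
positive charges are exchangeable, $\Prob(\tau>t)=\E N(t)/n$.

The main result reads as follows.

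\begin{thm}\label{main}
Let~$M=\Sn$. Then the electrostatic matching is almost surely defined, and
there are absolute constants~$C,c>0$ such that, for all~$n\ge16$ and~$t\ge2$,
\begin{equation}\label{tail}
\Prob(\tau>t)+\Prob(X>t)\le C\left(\frac{\log\log n}{\log t}\right)^{c}.
\end{equation}
Moreover, for every~$\ep>0$ there is~$p>0$ such that, with probability tending
to~$1$ as~$n\to+\infty$, at least~$(1-\ep)n$ pairs have both lifetime and
matching distance at most~$(\log n)^p$.
\end{thm}

Theorem~\ref{main} answers the first question above, and gives a
polylogarithmic bound for the second one at the level of typical pairs. It
falls short of the expected picture, in which~$\Prob(\tau>t)$ has order~$1/t$
and~$\E X$ has order~$\sqrt{\log n}$. Our exponent~$p$ is very large, and the
tail in~\eqref{tail} is too heavy to give a polylogarithmic bound on~$\E X$.
These sharper statements remain open.\medskip

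The existence of the matching depends neither on the geometry nor on the
dimension, and the same is true of the following bound on its duration.

\begin{thm}\label{finite}
For every~$M$ as above, the electrostatic matching is almost surely defined, and
\begin{equation}\label{expmoment}
\E\exp\left(\frac1n\int_0^{+\infty}N(t)\,dt\right)\le 2^n\,n!\,.
\end{equation}
In particular, the time~$T_*$ of the last collision satisfies
$$ \Prob\big(T_*>n^2\log(n+1)+nu\big)\le e^{-u}\qquad\text{for all }u\ge0.$$
\end{thm}

A null set of initial positions has to be excluded. For instance, charges of
alternating signs at the vertices of a regular polygon on the equator of~$\Sn$
never move. We also recall that, for a general energy, gradient descent from a
random point may need an exponential time to get past the saddle points,
see~\cite{Du}.\medskip

The next result links distances to lifetimes.

\begin{thm}\label{speed}
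Let~$M=\Sn$ and~$n\ge2$. Then, for an absolute constant~$C$,
$$ \E\,\frac{X^2}{1+\tau}\le C\log n .$$
\end{thm}

In particular, the pairs that are removed in a bounded time already obey the
expected scale~$\sqrt{\log n}$. The loss in Theorem~\ref{main} comes from the
estimate of the lifetimes.\medskip

Several of our tools are classical. Liouville's theorem and the flux into a
Coulomb singularity are the basis of gravitational
allocation~\cite{NSV, CPPR, HPZ}. The exclusion of a singular set by an
integrability argument goes back at least to~\cite{Aiz}, and to~\cite{DP} for
point vortices. The symmetrization in Lemma~\ref{symm} is the usual one in
vortex dynamics~\cite{Sch}, and Cauchy's determinant has long been used for the
two-component Coulomb gas~\cite{DL}. The new steps are an estimate of the
volume of the almost stationary configurations, with a gain proportional to the
number of charges (Proposition~\ref{slow}), and its comparison with the loss of
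randomness caused by the collisions.\medskip

Section~\ref{prel} collects the basic identities and explains the argument
informally. Theorems~\ref{finite} and~\ref{speed} are proved in
Sections~\ref{coll} and~\ref{ener}, respectively. Section~\ref{last} contains
the proof of Theorem~\ref{main}.

\section{Preliminary observations}\label{prel}

\subsection{Toolbox}
Let~$r(x,y)$ be the geodesic distance on~$M$, and let~$\omega$ be the area of
the unit sphere of~$\R^d$. The function~$G$ is smooth off the diagonal, and
\begin{equation}\label{asym}
\nabla G(x,y)=-\frac{\nabla_x r(x,y)+o(1)}{\omega\, r(x,y)^{d-1}}
\qquad\text{uniformly as } r(x,y)\to0 .
\end{equation}
This follows from the parametrix construction in~\cite[Chapter~4]{Aub}, and it
is explicit on~$\Sn$.

For~$0\le k\le n$, let~$\Omega_k\subset M^{2k}$ be the set of configurations
of~$2k$ distinct points, the first~$k$ being positive and the others negative.
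The set~$\Omega_0$ consists of the empty configuration. Let~$\mu_k$ be the
uniform probability measure on~$\Omega_k$. We denote by~$v=(v_1,\dots,v_{2k})$
the vector field in~\eqref{system} on~$\Omega_k$, by~$\Phi_t$ its flow, and
by~$s(x)\in(0,+\infty]$ the time of existence of the solution starting
from~$x$.

\begin{lem}\label{liouville}
For every~$k\ge1$, $t\ge0$ and every Borel function~$g\ge0$,
\begin{equation}\label{liou}
\int_{\{s(x)>t\}}g(\Phi_tx)\,d\mu_k(x)\le e^{-2kt/n}\int g\,d\mu_k .
\end{equation}
\end{lem}

\begin{proof}
The system is neutral, so $\sum_{j\ne i}\zeta_i\zeta_j=-1$ for each~$i$. By
\eqref{green}, $\operatorname{div}v=2k/n$ on~$\Omega_k$. Hence~$\Phi_t$ is a
diffeomorphism of~$\{s>t\}$ onto a subset of~$\Omega_k$, with
Jacobian~$e^{2kt/n}$.
\end{proof}

On~$\Sn$ we have $x_i\cdot(x_i-x_j)=|x_i-x_j|^2/2$. Projecting onto the tangent
plane at~$x_i$ and using neutrality again, we find
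\begin{equation}\label{sphere}
v_i=\frac1{2\pi}\sum_{j\ne i}\zeta_i\zeta_j\frac{x_i-x_j}{|x_i-x_j|^2}
+\frac{x_i}{n}.
\end{equation}

\begin{lem}\label{symm}
Let~$M=\Sn$ and~$\varphi\in C^2_c(\R^3)$. Along any solution in~$\Omega_k$,
$$ \Big|\frac{d}{dt}\sum_i\varphi(x_i)\Big|\le
n^2\big(\|\nabla\varphi\|_\infty+\|D^2\varphi\|_\infty\big).$$
\end{lem}

\begin{proof}
By~\eqref{sphere}, the derivative equals
$$ \frac1{2\pi}\sum_{i<j}\zeta_i\zeta_j
\frac{(x_i-x_j)\cdot(\nabla\varphi(x_i)-\nabla\varphi(x_j))}{|x_i-x_j|^2}
+\frac1n\sum_i x_i\cdot\nabla\varphi(x_i).$$
There are at most~$2n^2$ pairs and at most~$2n$ charges, and~$|x_i|=R\le n/2$.
\end{proof}

Finally, we need a confluent form of Cauchy's determinant.

\begin{lem}\label{cauchy}
Let $z_1,\dots,z_m,w_1,\dots,w_{2m}$ be distinct complex numbers.
Let~$\mathcal C$ be the $2m\times2m$ matrix whose rows are
$\big((z_i-w_j)^{-1}\big)_j$ and $\big((z_i-w_j)^{-2}\big)_j$, for
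$i=1,\dots,m$. Then
$$ |\det\mathcal C|=
\frac{\prod_{i<l}|z_i-z_l|^4\;\prod_{j<l}|w_j-w_l|}{\prod_{i,j}|z_i-w_j|^2}.$$
\end{lem}

\begin{proof}
Cauchy's formula gives
$$\Big|\det\Big(\frac1{u_i-w_j}\Big)\Big|=
\frac{\prod_{i<l}|u_i-u_l|\;\prod_{j<l}|w_j-w_l|}{\prod_{i,j}|u_i-w_j|}.$$
We apply it to $u=(z_1,z_1+h,\dots,z_m,z_m+h)$, subtract the row of~$z_i$ from
that of~$z_i+h$, divide by~$|h|^m$ and let~$h\to0$.
\end{proof}

\subsection{Heuristics of the argument}
This subsection is only meant as a guide, and it is not used in the proofs.

In the sense of distributions on~$M^{2k}$,
$$ \operatorname{div}v=\frac{2k}{n}+2\sum_{i<j}\zeta_i\zeta_j\,\delta_{x_j}(x_i).$$
Thus each of the~$k^2$ opposite pairs is a sink of strength~$2$. If the
surviving charges remained independent and uniform, we would have
$\dot N\simeq-2N^2/n$, that is $N(t)\simeq n/(1+2t)$. On~$\Sn$ a typical charge
initially has speed of order~$\sqrt{\log n}$, and it would move for a time of
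order one.

Independence is lost, however, and we must rule out that the law of the
survivors concentrates near the equilibria. By Lemma~\ref{liouville}, the
density of this law can grow only at the collisions. We will see that, if a
proportion~$\alpha$ of~$k$ pairs is removed in a time~$T$, then the density is
multiplied by at most about~$T^{\alpha k}$.

On the other hand, the energy that can be dissipated has order~$n\log n$. If~$T$
is much larger than~$\log n$, then most of the time most charges have speed
less than~$T^{-1/4}$. The configurations with this property have volume at most
about~$T^{-\beta k}$, with an absolute~$\beta>0$. For~$\alpha<\beta$ the two
estimates are incompatible with a large~$T$. So a fixed proportion of the
charges disappears in polylogarithmic time, and the argument can be repeated.

\section{One collision at a time: proof of Theorem~\ref{finite}}\label{coll}

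In this section~$M$ is arbitrary, and we write~$r_{ij}:=r(x_i,x_j)$.

\begin{lem}\label{simple}
Let~$1\le k\le n$. For almost every~$x\in\Omega_k$, the solution starting
from~$x$ ends in a simple collision.
\end{lem}

\begin{proof}
The constants in this proof may depend on~$M$ and~$k$. Taking~$g=1$
in~\eqref{liou}, we see that~$s(x)<+\infty$ almost everywhere. Integrating
\eqref{liou} in time, we also see that
\begin{equation}\label{along}
\int_0^{s(x)}g(\Phi_tx)\,dt<+\infty\ \text{ for almost every $x$,\quad if }
0\le g\in L^1(\mu_k).
\end{equation}
By~\eqref{asym}, $|v|\le C\sum_{a<b}r_{ab}^{1-d}$, and this function is
integrable. So almost every trajectory has finite length, and converges
as~$t\to s(x)$. The limit is not in~$\Omega_k$, since otherwise the solution
could be continued. Hence at least one pair of limits coincides.

Now let~$\{i,j\}\ne\{l,m\}$ be two pairs, possibly with an index in common, and
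let~$\psi:=r_{ij}+r_{lm}$. We claim that~$|v|/\psi$ is integrable. Indeed, a
given pair~$\{a,b\}$ differs from one of the two, say from~$\{l,m\}$. Then
$r_{ab}^{1-d}/\psi\le r_{ab}^{1-d}r_{lm}^{-1}$, and we can integrate first in a
variable whose index lies in~$\{l,m\}\setminus\{a,b\}$, using that~$d\ge2$.

Since~$\psi$ is Lipschitz, \eqref{along} shows that~$\log\psi$ has finite
variation along almost every trajectory. So~$\psi$ does not tend to zero, and
exactly one pair of limits coincides.

Let~$\{i,j\}$ be this pair. The other charges stay away from it as~$t\to s(x)$,
and~\eqref{asym} gives
\begin{equation}\label{radial}
\dot r_{ij}=\frac{2\zeta_i\zeta_j+o(1)}{\omega\,r_{ij}^{d-1}}
\qquad\text{as }t\to s(x).
\end{equation}
Since~$r_{ij}\to0$, we must have~$\zeta_i\zeta_j=-1$.
\end{proof}

For~$x$ as in Lemma~\ref{simple}, let~$z(x)\in M$ be the collision point, and
let~$y(x)\in\Omega_{k-1}$ be the configuration of the remaining charges, listed
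in their previous order.

\begin{lem}\label{flux}
For every Borel function~$F\ge0$,
\begin{equation}\label{fluxeq}
\begin{split}
&\int F\big(s(x),z(x),y(x)\big)\,d\mu_k(x)\\
&\qquad\le\frac{2k^2}{n}\int_0^{+\infty}\!\!\int_M\int
e^{-2ks/n}F(s,z,y)\,d\mu_{k-1}(y)\,\frac{dz}{n}\,ds .
\end{split}
\end{equation}
\end{lem}

\begin{proof}
The two sides define finite measures on $[0,+\infty)\times M\times M^{2k-2}$, so
we may assume that~$F$ is continuous with compact support. Fix a positive
index~$i$ and a negative index~$j$, and let~$E_{ij}$ be the set of the~$x$
whose trajectory ends in a simple collision of~$i$ and~$j$. Let~$\hat x$ denote
the configuration~$x$ without~$x_i$ and~$x_j$, and let
$$ \kappa_h(r):=\frac{2\cdot\one_{\{r<h\}}}{h\,\omega\,r^{d-1}} .$$

If~$x\in E_{ij}$ and~$h$ is small, the times at which~$r_{ij}<h$ form an
interval that shrinks to~$s(x)$. By~\eqref{radial}, on this interval
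$\kappa_h(r_{ij})=-(1+o(1))\,\dot r_{ij}/h$. Therefore
$$ F\big(s(x),z(x),y(x)\big)=\lim_{h\to0}\int_0^{s(x)}
\kappa_h(r_{ij}(t))\,F\big(t,x_i(t),\hat x(t)\big)\,dt .$$
By Fatou's lemma and~\eqref{liou}, the integral of the left hand side
over~$E_{ij}$ is at most
$$ \liminf_{h\to0}\int_0^{+\infty}e^{-2kt/n}\int
\kappa_h(r_{ij})\,F(t,x_i,\hat x)\,d\mu_k(x)\,dt .$$
Here $d\mu_k=\frac{dx_i}{n}\frac{dx_j}{n}\,d\mu_{k-1}(\hat x)$, and
$\int_M\kappa_h(r_{ij})\,dx_j\to2$ uniformly in~$x_i$. Summing over the~$k^2$
choices of~$(i,j)$, we obtain~\eqref{fluxeq}.
\end{proof}

In particular, the image of~$\mu_k$ under~$y$ is absolutely continuous with
respect to~$\mu_{k-1}$. So Lemma~\ref{simple} applies successively for
$k=n,n-1,\dots,1$, and the electrostatic matching is almost surely defined.

Let~$Y_n$ be the initial configuration, and set
$$ s_k:=s(Y_k),\qquad z_k:=z(Y_k),\qquad Y_{k-1}:=y(Y_k).$$
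Thus~$s_k$ is the length of the time interval on which~$N(t)=k$. The next
result will be used with three different choices of the weights.

\begin{prop}\label{weights}
Let~$0\le k\le n$. For~$k<l\le n$, let~$w_l(s,z,y)\ge0$ be Borel functions, and
let~$A_l<+\infty$ be such that
$$ \frac{2l^2}{n}\int_0^{+\infty}\!\!\int_M e^{-2ls/n}\,w_l(s,z,y)\,
\frac{dz}{n}\,ds\le A_l\qquad\text{for all }y\in\Omega_{l-1}.$$
Then, for every Borel function~$g\ge0$,
$$ \E\Big[g(Y_k)\prod_{l=k+1}^n w_l(s_l,z_l,Y_{l-1})\Big]\le
\Big(\prod_{l=k+1}^nA_l\Big)\int g\,d\mu_k .$$
\end{prop}

\begin{proof}
For~$k=n$ this is an identity. To pass from~$k$ to~$k-1$, we apply the
statement for~$k$ to $\tilde g(x):=w_k(s(x),z(x),y(x))\,g(y(x))$. By
Lemma~\ref{flux}, $\int\tilde g\,d\mu_k\le A_k\int g\,d\mu_{k-1}$.
\end{proof}

We take~$k=0$, $g=1$ and~$w_l=e^{ls/n}$, so that we can choose~$A_l=2l$. Since
$\sum_l l s_l=\int_0^{+\infty}N(t)\,dt$, this gives~\eqref{expmoment}. The bound
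on~$T_*$ follows from Markov's inequality, because
$T_*\le\int_0^{+\infty}N(t)\,dt$ and~$2^nn!\le(n+1)^n$. Theorem~\ref{finite} is
proved.

\begin{rem}{\rm
Theorem~\ref{finite} remains true if the velocities of the positive and of the
negative charges are multiplied by constants~$b_+\ge0$ and~$b_-\ge0$,
with~$b_++b_-=2$. Indeed, the divergence and the constant in~\eqref{radial} for
opposite charges depend only on~$b_++b_-$, and two like charges either repel
or are both at rest. The case~$b_+=0$ is the version on a closed manifold, with
unit charges, of the electron--proton dynamics of~\cite{PSZ}.
}\end{rem}

\section{Energy dissipation across the collisions and proof of
Theorem~\ref{speed}}\label{ener}

From now on~$M=\Sn$ and~$n\ge2$, and all the constants are absolute.
System~\eqref{system} is the gradient flow of
$$ H(x):=-\frac1{2\pi}\sum_{i<j}\zeta_i\zeta_j\log|x_i-x_j| .$$
This energy tends to~$-\infty$ at each collision. To obtain a finite
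dissipation, we discard the motion of the colliding pair during a short final
interval, whose length is fixed by the following lemma.

\begin{lem}\label{final}
There is~$c_0\in(0,1)$ with the following property. Suppose that a solution
in~$\Omega_k$, starting at time~$0$, ends in a simple collision of~$i$ and~$j$
at the time~$s$ and at the point~$z$, leaving the configuration~$y$. Let
\begin{equation}\label{delta}
\rho:=\min\{1,\ \min_l|z-y_l|\},\qquad
\delta=\delta(s,z,y):=c_0\min\Big\{s,\frac{\rho^2}{n^2}\Big\},
\end{equation}
with~$\rho:=1$ if~$k=1$. Then, for~$t\in[s-\delta,s)$, the points~$x_i(t)$
and~$x_j(t)$ are within distance~$\rho/4$ of~$z$, all the other charges are at
distance at least~$\rho/2$ from~$z$, and
\begin{equation}\label{sqrt}
\frac{s-t}{2}\le|x_i(t)-x_j(t)|^2\le s-t .
\end{equation}
\end{lem}

\begin{proof}
Choose~$\varphi\ge0$ that equals~$1$ on the closed ball of center~$z$ and
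radius~$\rho/2$, vanishes outside the open ball of radius~$\rho$, and satisfies
$\|\nabla\varphi\|_\infty+\|D^2\varphi\|_\infty\le C\rho^{-2}$. Then
$\sum_l\varphi(x_l(t))\to2$ as~$t\to s$. By Lemma~\ref{symm}, this sum is at
most~$2+Cc_0<3$ on~$[s-\delta,s)$, if~$c_0$ is small. So at most two charges
are within distance~$\rho/2$ of~$z$ at these times.

Let~$r:=|x_i-x_j|$, and let~$c_1>0$ be a small constant. Let~$(t_0,s)$ be the
largest interval of this form contained in~$(s-\delta,s)$ on which
\begin{equation}\label{boot}
|x_i-z|<\frac\rho4,\qquad |x_j-z|<\frac\rho4,\qquad r<\frac{c_1\rho}{n}.
\end{equation}
On this interval the other charges are at distance at least~$\rho/2$ from~$z$,
hence at least~$\rho/4$ from~$x_i$ and~$x_j$. By~\eqref{sphere},
$$ \Big|\frac{d}{dt}r^2+\frac2\pi\Big|\le\frac{Cnr}{\rho}\le Cc_1,
\qquad |\dot x_i+\dot x_j|\le\frac{Cn}{\rho}.$$
We fix~$c_1$ so that the derivative of~$r^2$ lies in~$[-1,-1/2]$. Integrating
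backwards from~$s$, we get~\eqref{sqrt} on~$(t_0,s)$, and also
$$ r\le\frac{\sqrt{c_0}\,\rho}{n},\qquad
\Big|\frac{x_i+x_j}{2}-z\Big|\le Cc_0\rho .$$
If~$c_0$ is small, these bounds show that~\eqref{boot} still holds at~$t_0$.
Hence~$t_0=s-\delta$.
\end{proof}

Let~$t_k:=s_k+\dots+s_n$ be the time at which~$N$ drops from~$k$ to~$k-1$, and
let~$\delta_k:=\delta(s_k,z_k,Y_{k-1})$. If~$i$ and~$j$ are the charges removed
at the time~$t_k$, we define
$$ \D_k:=\int_0^{t_k-\delta_k}\big(|\dot x_i|^2+|\dot x_j|^2\big)\,dt,
\qquad \D:=\sum_{k=1}^n\D_k .$$
The intervals~$[t_k-\delta_k,t_k)$ are disjoint, since~$\delta_k<s_k$. Thus
\begin{equation}\label{D}
\D=\int_0^{+\infty}{\sum_l}'\,|\dot x_l|^2\,dt,
\end{equation}
where the sum runs over the charges present at time~$t$, except that
during~$[t_k-\delta_k,t_k)$ the pair about to collide is omitted.

\begin{prop}\label{diss}
We have $\E\,\D\le Cn\log n$.
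\end{prop}

\begin{proof}
Fix~$k$, let~$i$ and~$j$ be the charges removed at the time~$t_k$, and
let~$\rho$ be as in~\eqref{delta}. Set~$t':=t_k-\delta_k$ and~$t_{n+1}:=0$. Up
to the time~$t'$ we use the energy identity
\begin{equation}\label{e1}
H(x(t'))=H(Y_k)-\int_{t_{k+1}}^{t'}\sum_l|\dot x_l|^2\,dt .
\end{equation}
Let~$\hat x$ be the configuration without~$x_i$ and~$x_j$, and let
$r:=|x_i(t')-x_j(t')|$. By Lemma~\ref{final},
$\sqrt{\delta_k/2}\le r\le\rho/n$, and at the time~$t'$
$$ \sum_{l\ne i,j}\big|\log|x_l-x_i|-\log|x_l-x_j|\big|
\le 2n\cdot\frac{4r}{\rho}\le8 .$$
Consequently,
\begin{equation}\label{e2}
H(\hat x(t'))\le H(x(t'))+\frac1{4\pi}\log\frac1{\delta_k}+C .
\end{equation}
For~$t\in[t',t_k)$ and~$l\ne i,j$, we write
$\dot x_l=-\nabla_lH(\hat x)+f_l$, where~$f_l$ is the force exerted by the
pair. By Lemma~\ref{final}, $|f_l|\le C/\rho$, and so
$$ \frac{d}{dt}H(\hat x)=\sum_{l\ne i,j}(f_l-\dot x_l)\cdot\dot x_l
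\le-\frac12\sum_{l\ne i,j}|\dot x_l|^2+\frac{Cn}{\rho^2}.$$
We integrate this inequality over~$[t',t_k)$, using that
$\hat x(t)\to Y_{k-1}$ and $n\delta_k\le\rho^2$. Together with~\eqref{e1}
and~\eqref{e2}, this gives
$$ \frac12\int_{t_{k+1}}^{t_k}{\sum_l}'\,|\dot x_l|^2\,dt\le
H(Y_k)-H(Y_{k-1})+\frac1{4\pi}\log\frac1{\delta_k}+C .$$
Since~$H(Y_0)=0$, the sum over~$k$ yields
\begin{equation}\label{e3}
\frac{\D}{2}\le H(Y_n)+\frac1{4\pi}\sum_{k=1}^n\log\frac1{\delta_k}+Cn .
\end{equation}

It remains to take expectations. As $\sum_{i<j}\zeta_i\zeta_j=-n$,
$$ \E H(Y_n)=\frac{n}{2\pi}\,\E\log|x_1(0)-x_2(0)|
\le\frac n{2\pi}\log(2R)\le n\log n .$$
For the second term in~\eqref{e3} we use Proposition~\ref{weights}, with
$$ w_l:=\delta(s,z,y)^{-1/4}\le C\big(s^{-1/4}+n^{1/2}\rho^{-1/2}\big).$$
The points of~$\Sn$ within Euclidean distance~$a$ of a given point form a set
of area at most~$\pi a^2$. Hence, for every~$y$,
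$$ \int_{\Sn}\rho^{-1/2}\,\frac{dz}{n}\le
1+\sum_m\int_{\{|z-y_m|<1\}}|z-y_m|^{-1/2}\,\frac{dz}{n}\le C,$$
and we can take~$A_l=Cn^3$. By Jensen's inequality,
$$ \E\sum_{k=1}^n\log\frac1{\delta_k}\le
4\log\E\prod_{k=1}^n\delta_k^{-1/4}\le4n\log(Cn^3).$$
The result now follows from~\eqref{e3}.
\end{proof}

Let~$X_k$ be the matching distance of the pair removed at the time~$t_k$. At
the time~$t_k-\delta_k$ its two charges are at distance at most~$1$, so the
Cauchy--Schwarz inequality gives $X_k\le1+\sqrt{2t_k\D_k}$. By exchangeability,
$$ \E\,\frac{X^2}{1+\tau}=\frac1n\,\E\sum_{k=1}^n\frac{X_k^2}{1+t_k}
\le2+\frac{4\,\E\,\D}{n}\le C\log n ,$$
which proves Theorem~\ref{speed}.

\section{Almost stationary configurations and proof of
Theorem~\ref{main}}\label{last}

\subsection{Proof of Theorem~\ref{main}}
For~$\theta>0$, let~$S_k(\theta)$ be the set of the configurations
in~$\Omega_k$ in which at least~$k/2$ of the positive charges
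satisfy~$|v_i|\le\theta$. The key point is that this set is exponentially small
in~$k$, with a rate proportional to~$\log(1/\theta)$.

\begin{prop}\label{slow}
Let~$16\le k\le n$, and suppose that
$$ \eta:=\theta^2\Big(\frac nk\Big)^2\log n\le1 .$$
Then $\mu_k(S_k(\theta))\le C^k\eta^{k/72}$.
\end{prop}

We prove Proposition~\ref{slow} in Section~\ref{post}, and we first deduce
Theorem~\ref{main} from it. We already know that the matching is almost surely
defined. Let
$$ L:=\log\log n,\qquad q:=\frac{1000}{1001},\qquad a_j:=q^jn,\qquad
T_j:=(\log n)^{10^j}=e^{10^jL}.$$
In Steps~1--3 we assume that~$n\ge n_0$, where~$n_0$ is a large absolute
constant, and we consider only the indices~$j\ge1$ such that~$T_j\le n^3$. For
these indices $q^{-j}\le10^j\le3\log n$, and so~$a_j\ge4000$. Hence the sets of
integers $K_j:=\{k:\ a_j<k\le a_{j-1}\}$ satisfy
\begin{equation}\label{card}
\#K_j\le\frac{a_j}{1000}+1\le\frac{a_j}{800}.
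\end{equation}
We also note that
\begin{equation}\label{room}
q^{-2j}\log n\le(\log n)^{j+1}\le T_j^{1/4}.
\end{equation}

Let~$\mathcal G_j$ be the event that~$N(T_i)\le a_i$ for all~$i=1,\dots,j$, and
let~$\mathcal G_0$ be the whole probability space. Our aim is to show that
\begin{equation}\label{good}
\Prob(\mathcal G_j)\ge1-\frac{C}{\log n}.
\end{equation}
Fix~$j$ and let~$\theta:=T_j^{-1/4}$. For~$k\in K_j$, let~$\Theta_k$ be the
measure of the set of times~$t\in[0,T_j]$ at which~$N(t)=k$ and the
configuration lies in~$S_k(\theta)$.\medskip

\noindent\emph{Step 1: a delay forces slow motion.}
On~$\mathcal G_{j-1}\setminus\mathcal G_j$ we have~$N(t)\in K_j$ for
all~$t\in[T_j/2,T_j]$, since~$T_{j-1}\le T_j/2$. Suppose that at such a time
$N(t)=k$ and the configuration is not in~$S_k(\theta)$. Then more than~$k/2$
positive charges have speed larger than~$\theta$, and at most one of them is
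omitted in~\eqref{D}. So the integrand in~\eqref{D} is at least
$a_j\theta^2/4$, and these times have total measure at
most~$4\D T_j^{1/2}/a_j$. It follows that
\begin{equation}\label{step1}
\sum_{k\in K_j}\Theta_k\ge\frac{T_j}{4}\qquad\text{on }\
(\mathcal G_{j-1}\setminus\mathcal G_j)\cap
\Big\{\D\le\frac{a_jT_j^{1/2}}{16}\Big\}.
\end{equation}

\noindent\emph{Step 2: slow motion is unlikely.}
Fix~$k\in K_j$. Every integer~$l$ with~$k<l\le n$ belongs to exactly one~$K_i$,
with~$i\le j$, and we choose
$$ w_l(s,z,y):=\exp\Big(-\frac{a_{i-1}\,s}{T_i}\Big).$$
Since $\frac{2l^2}{n}\cdot\frac{T_i}{a_{i-1}}\le2T_i$, we can take~$A_l=2T_i$ in
Proposition~\ref{weights}.

On~$\mathcal G_{j-1}\cap\{\Theta_k>0\}$, for each~$i\le j$, the sum of
the~$s_l$ with~$l\in K_i$ and~$l>k$ is at most~$T_i$. So on this event the
product of the weights is at least $\exp(-\sum_{i\ge1}a_{i-1})=e^{-1001n}$.
Moreover $\Theta_k\le g(Y_k)$, where
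$$ g(x):=\int_0^{\min\{s(x),T_j\}}\one_{S_k(\theta)}(\Phi_tx)\,dt ,$$
and $\int g\,d\mu_k\le T_j\,\mu_k(S_k(\theta))$ by~\eqref{liou}. Therefore
Proposition~\ref{weights} and~\eqref{card} give
$$ \E\big[\Theta_k\one_{\mathcal G_{j-1}}\big]\le
C^n\,T_j\,\mu_k(S_k(\theta))\prod_{i=1}^jT_i^{a_i/800}.$$
The numbers $a_i\log T_i=nL(10q)^i$ form a geometric progression with ratio
larger than~$8$. Hence their sum up to~$j$ is at most $\frac87a_j\log T_j$, and
the last product is at most~$T_j^{a_j/700}$.

By~\eqref{room}, Proposition~\ref{slow} applies with~$\eta\le T_j^{-1/4}$, and
so $\mu_k(S_k(\theta))\le C^nT_j^{-a_j/288}$. Since
$\frac1{288}-\frac1{700}>\frac1{500}$, we conclude that
\begin{equation}\label{step2}
\E\big[\Theta_k\one_{\mathcal G_{j-1}}\big]\le
C^n\,T_j\cdot T_j^{-a_j/500}\le C^n\,T_j\,e^{-jnL/500}.
\end{equation}

\noindent\emph{Step 3: proof of~\eqref{good}.}
We combine~\eqref{step1}, \eqref{step2} and Proposition~\ref{diss} with
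Markov's inequality. If~$n_0$ is large enough, we obtain
$$ \Prob(\mathcal G_{j-1}\setminus\mathcal G_j)\le
\frac{Cq^{-j}\log n}{T_j^{1/2}}+4n\,C^ne^{-jnL/500}
\le CT_j^{-1/4}+e^{-jn},$$
where we used~\eqref{room} again. The sum of the right hand side over all~$j$
is at most~$C/\log n$, and~\eqref{good} follows.\medskip

\noindent\emph{Step 4: conclusion.}
Let~$c\in(0,1)$ be defined by~$q=10^{-c}$, and note that~$L\ge1$ for~$n\ge16$.
If~$t<T_1$, then~$L/\log t\ge1/10$ and~\eqref{tail} is trivial. So we assume
that~$t\ge T_1$, and we first estimate~$\Prob(\tau>t)$.

Suppose that~$t\le n^3$ and~$n\ge n_0$. Let~$j$ be the largest index such
that~$T_j\le t$. Then $10^{j+1}L>\log t$, and~\eqref{good} gives
$$ \Prob(\tau>t)=\frac{\E N(t)}{n}\le q^j+\frac{C}{\log n}
\le\Big(\frac{10L}{\log t}\Big)^c+\frac{3C}{\log t}
\le C'\Big(\frac{L}{\log t}\Big)^c .$$
If~$t\le n^3$ and~$n<n_0$, the same bound holds after enlarging the constant.
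If~$t>n^3$, we use that~$N$ is nonincreasing. By~\eqref{expmoment} and Jensen's
inequality,
$$ \Prob(\tau>t)\le\frac1{nt}\,\E\int_0^{+\infty}N(t')\,dt'
\le\frac{n\log(n+1)}{t}\le t^{-1/3},$$
which is again sufficient.

Next, Theorem~\ref{speed} gives, for~$t\ge T_1$,
\begin{equation}\label{far}
\Prob(X>t,\ \tau\le t)\le\frac{C(1+t)\log n}{t^2}\le Ct^{-1/2}.
\end{equation}
This proves~\eqref{tail}.

Finally, given~$\ep>0$, we fix~$j\ge1$ with~$q^j\le\ep/2$ and we
set~$p:=10^j$, so that~$T_j=(\log n)^p\le n^3$ for large~$n$. By~\eqref{good},
with probability tending to~$1$ at most~$\ep n/2$ pairs have lifetime larger
than~$T_j$. By~\eqref{far}, the expected number of pairs with lifetime at
most~$T_j$ and matching distance larger than~$T_j$ is~$o(n)$. The last
statement of Theorem~\ref{main} follows from Markov's inequality.

\subsection{Proof of Proposition~\ref{slow}}\label{post}
We will select two groups of positive charges, in such a way that the forces on
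the first group are good coordinates for the positions of the second one. A
configuration may contain clusters at many different scales, and
Lemma~\ref{cauchy} allows us to treat all of these at once.

Let~$m:=\lceil k/24\rceil$. We split~$\Sn$ into two fixed closed hemispheres.
The stereographic projection onto the equatorial plane maps either of them onto
the disc $B:=\{z\in\Cx:\ |z|\le R\}$. Its conformal factor is
$\lambda(z):=2R^2/(R^2+|z|^2)$, which lies in~$[1,2]$ on~$B$. In particular, in
this coordinate a uniform point of~$\Sn$ has density at most~$4/n$ on~$B$.

Two points with coordinates~$z$ and~$w$ are at Euclidean distance
$\sqrt{\lambda(z)\lambda(w)}\,|z-w|$. Consequently, let~$J$ be a set of positive
charges with coordinates~$w_j\in B$, and let~$i\notin J$ be a positive charge
with coordinate~$z_i\in B$. Then
\begin{equation}\label{force}
2\pi\lambda(z_i)\,|v_i|=\Big|\sum_{j\in J}\frac1{z_i-w_j}-\gamma_i\Big|,
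\end{equation}
where~$\gamma_i\in\Cx$ does not depend on the positions of the charges
in~$J$.\medskip

\noindent\emph{Step 1: choice of the two groups.}
Let~$x\in S_k(\theta)$. One of the hemispheres contains at least~$k/4$ positive
charges with speed at most~$\theta$. We cover~$B$ with~$\lfloor\sqrt k/4\rfloor^2$
disjoint congruent squares, of diameter
$$ \ell\le C\sqrt{n/k}.$$
In each square we arrange these slow charges in triples, leaving out at most
two of them. At most~$k/8$ charges are left out in total. So we find~$m$
disjoint triples of slow positive charges, each of diameter at most~$\ell$. We
denote their coordinates by~$u_1,\dots,u_{3m}$.

In each triple we mark one point, and we set~$e_a:=-2$ if~$u_a$ is marked
and~$e_a:=1$ otherwise. Let~$\mathcal C$ be the matrix of Lemma~\ref{cauchy},
where the~$z_i$ are the marked points and the~$w_j$ are the others. Then
$$ \log|\det\mathcal C|=\sum_{a<b}e_ae_b\log|u_a-u_b| .$$
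We average this identity over the~$3^m$ possible markings. The average of~$e_a$
is zero, so the average of~$e_ae_b$ is zero if~$a$ and~$b$ lie in different
triples. If they are distinct and lie in the same triple, it equals
$(-2-2+1)/3=-1$. Thus the average of~$\log|\det\mathcal C|$ is at
least~$-3m\log\ell$, and we can fix a marking such that
\begin{equation}\label{det}
|\det\mathcal C|\ge\ell^{-3m}.
\end{equation}

Let~$I$ and~$W$ be the sets of the labels of the marked and of the unmarked
charges, and let
$$ \sigma(z):=\Big(\sum_{j\in W}|z-w_j|^{-2}\Big)^{1/2},\qquad
\Delta_J:=\det\big((z_i-w_j)^{-2}\big)_{i\in I,\,j\in J},$$
for~$J\subset W$ with~$\#J=m$. We expand~$\det\mathcal C$ by Laplace's rule
along the~$m$ rows with exponent~$-1$. There are at most~$4^m$ terms. By
Hadamard's inequality, each minor of these rows has modulus at
most~$\prod_{i\in I}\sigma(z_i)$. Hence~\eqref{det} shows that, for some~$J$,
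$$ |\Delta_J|\prod_{i\in I}\sigma(z_i)\ge(4\ell^3)^{-m}.$$

Let~$A>0$, to be chosen below. We have proved that every~$x\in S_k(\theta)$
belongs, for some choice of the hemisphere and of the labels~$I$, $W$, $J$, to
one of the two sets
\begin{align*}
E_1&:=\Big\{\prod_{i\in I}\sigma(z_i)>A^m\Big\},\\
E_2&:=\Big\{|\Delta_J|\ge(4\ell^3A)^{-m}\ \text{ and }\ |v_i|\le\theta
\text{ for all }i\in I\Big\}.
\end{align*}
In both sets it is also required that the charges in~$I\cup W$ lie in the
chosen hemisphere. There are at most~$2\cdot4^k$ choices. We fix one of them,
and we estimate the measures of~$E_1$ and~$E_2$.\medskip

\noindent\emph{Step 2: the set~$E_1$.}
We separate the terms of~$\sigma$ with~$|z-w_j|<1$ from the others, and we use
the Cauchy--Schwarz inequality for the latter. For any points~$w_j\in B$, this
gives
\begin{align*}
\int_B\sigma(z)\,dz&\le\sum_{j\in W}\int_{\{|z-w_j|<1\}}\frac{dz}{|z-w_j|}
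+|B|^{1/2}\Big(\sum_{j\in W}\int_{B\cap\{|z-w_j|\ge1\}}
\frac{dz}{|z-w_j|^2}\Big)^{1/2}\\
&\le Cn\sqrt{\log n}.
\end{align*}
Under~$\mu_k$ the charges in~$I$ are independent of each other and of those
in~$W$. So, by Markov's inequality,
\begin{equation}\label{E1}
\mu_k(E_1)\le\Big(\frac{C\sqrt{\log n}}{A}\Big)^m .
\end{equation}

\noindent\emph{Step 3: the set~$E_2$.}
We fix all the charges outside~$J$, and we consider the holomorphic map
$$ \Psi(w):=\Big(\sum_{j\in J}\frac1{z_i-w_j}\Big)_{i\in I},
\qquad w=(w_j)_{j\in J},$$
defined where no~$w_j$ coincides with a~$z_i$. Its complex Jacobian
is~$\Delta_J$, and its real Jacobian is~$|\Delta_J|^2$. Let~$U$ be the open set
where~$\Delta_J\ne0$. We claim that
\begin{equation}\label{mult}
\text{$\Psi$ takes each value at most $m!$ times on $U$.}
\end{equation}

Let $Q_w(z):=\prod_{j\in J}(z-w_j)$. The equation~$\Psi(w)=\xi$ says that
$$ Q_w'(z_i)=\xi_i\,Q_w(z_i)\qquad\text{for all }i\in I,$$
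and these conditions are linear in the polynomial~$Q_w$. Suppose that they hold
for two points~$w,w'\in U$ with~$Q_w\ne Q_{w'}$. Then they hold for the monic
polynomials~$(1-h)Q_w+hQ_{w'}$ too. The~$w_j$ are distinct,
because~$\Delta_J\ne0$. So, for small~$h\ne0$, the roots of these polynomials
can be listed as a vector~$w(h)\ne w$ that tends to~$w$ as~$h\to0$, and
$\Psi(w(h))=\xi$. This is impossible, since~$\Psi$ is injective near~$w$.
Therefore~$\xi$ determines~$Q_w$, and~\eqref{mult} is proved.

By~\eqref{force}, on~$E_2$ the point~$\Psi(w)$ lies in a fixed product of~$m$
discs of radius~$4\pi\theta$. By the area formula and~\eqref{mult}, the
corresponding vectors~$w$ form a set of Lebesgue measure at most
$m!\,(C\theta^2)^m(4\ell^3A)^{2m}$. The density of~$w$ is at most~$(4/n)^m$,
and~$m!\le k^m$. Integrating over the other charges, we obtain
\begin{equation}\label{E2}
\mu_k(E_2)\le\Big(C\theta^2\,\frac kn\,\ell^6A^2\Big)^m
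\le\Big(C\theta^2\Big(\frac nk\Big)^2A^2\Big)^m .
\end{equation}

We now choose $A:=\eta^{-1/3}\sqrt{\log n}$. Then the right hand sides
of~\eqref{E1} and~\eqref{E2} are both at most~$(C\eta^{1/3})^m$. Summing over
the choices made in Step~1, and recalling that~$\eta\le1$
and~$k/24\le m\le k$, we get
$$ \mu_k(S_k(\theta))\le4^{k+1}\big(C\eta^{1/3}\big)^m\le C'^{\,k}\eta^{k/72},$$
which proves Proposition~\ref{slow}.

\end{document}
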